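# Optimal precision of electron-assisted control of polaritonic states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulated free electrons can steer the states of a cavity strongly coupled to an emitter, but each electron also dephases its target. Here, we determine how precisely an arbitrary unitary can be performed on a finite polariton ladder by electrons of weak coupling $\lambda$ whose energy spread accommodates $M$ sidebands. Optimized over the number of electrons and over all their joint states, the error is of order $\lambda^{2-2/M}$. Unentangled beams cannot do better than order $\lambda$. Entanglement therefore improves the scaling from three sidebands onwards, while no finite energy spread reaches $\lambda^2$. We construct beams that attain these rates and prove matching lower bounds.

## I. Introduction

Strong coupling between a quantum emitter (QE) and a confined optical mode produces an anharmonic ladder of polaritons, and has been reached with single molecules [1]. Each transition in this ladder has its own frequency, so the system can in principle be controlled level by level. Free electrons are attractive for this task. They act locally, and their wavefunctions can be shaped into energy combs by optical near fields [2].

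Resonantly modulated electrons drive two-level systems coherently [3,4], and electron beams have been proposed both for sensing polaritons [5] and for gates based on polariton blockade [6]. Abad-Arredondo and Fernández-Domínguez [7] derived the scattering matrix of a cavity-QE target. They showed that one comb electron moves population across a selected polaritonic transition at first order in the coupling $\lambda$. For trains of independent electrons acting on a QE, they later found that Rabi dynamics at order $\lambda$ competes with electron-induced dephasing at order $\lambda^2$ [8]. A full rotation then carries an error of order $\lambda$.

More recent work has treated dissipative state preparation in three-level systems [9] and universal shaping of a single electron [10]. Multi-electron states have been studied for light generation [11] and metrology [12]. On the side of limitations, energy conservation bounds gate errors by the inverse square of the controller's total energy spread [13–15]. For $N$ electrons of spread $W$ this bound scales as $(NW)^{-2}$, and it says nothing when $N$ is unrestricted. To our knowledge, the best gate precision attainable with an electron beam has remained open.

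Here, we find its scaling in the model of Ref. [7]. We extend first-order population transfer to arbitrary unitaries on the retained ladder, and prove that order $\lambda$ is optimal for unentangled beams. We then construct entangled beams that beat this limit, and show that no beam improves on their exponent. The longer derivations are given in Sections S1–S4 of the Supplementary Material (SM).

## II. Target-probe system and scattering matrix

We set $\hbar=1$ and consider the resonant target
$$H_0=\omega(\hat a^\dagger \hat a+\hat\sigma^\dagger\hat\sigma)+g(\hat a^\dagger\hat\sigma+\hat a\hat\sigma^\dagger).$$
Its polaritons have energies $n\omega\pm g\sqrt n$. As in the calculations of Ref. [7], the ladder is cut at a manifold $n_{\max}$, leaving $D=2n_{\max}+1$ levels $|a\rangle$ with energies $E_a$.

The electron couples adjacent manifolds at the frequencies $\omega\pm g(\sqrt{n+1}\pm\sqrt n)$, with independent signs. Different transitions have different frequencies, all lying between
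$$\omega_\pm=\omega\pm g\left(\sqrt{n_{\max}}+\sqrt{n_{\max}-1}\right).$$
We assume $\omega_->0$.

In the nonrecoil approximation, the electron energy is conjugate to its arrival time $t$, and an energy shift by $\nu$ is multiplication by $e^{\pm i\nu t}$. The scattering matrix of Ref. [7] becomes
$$S(t)=e^{iH_0t}Se^{-iH_0t},\qquad S=e^{-i\lambda A},\tag{1}$$
where $\lambda A$ is the matrix of first-order transition amplitudes. The cavity mode that is uncoupled from the QE contributes a separate factor, also diagonal in $t$, and drops out of the polariton dynamics.

We keep $A$ fixed, study small $\lambda$, and write $A(t)=e^{iH_0t}Ae^{-iH_0t}$. Only two properties are needed.

**(P1)** For real $\lambda$, $S=\sum_r\lambda^rS_r$ lies in $SU(D)$, with $S_0=1$, $S_1=-iA$ and $\|S_r\|\le C^r/r!$. The term $S_r$ connects only levels separated by at most $r\omega_+$.

**(P2)** The transitions with $A_{ab}\ne0$ have distinct frequencies in $[\omega_-,\omega_+]$ and connect all levels.

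Property (P1) also holds for the time-ordered Dyson series, so our results do not rely on the exponential form in Eq. (1). Connectivity fails only if enough transitions are dark to split the ladder. For coupling through the cavity alone, none is dark, since the amplitudes are proportional to $\sqrt{n+1}\pm\sqrt n$. Two-level QEs and $\Lambda$ systems with two distinct frequencies also satisfy both properties.

## III. Electron-target interaction

We use the dilute-beam model [4,8], in which $N$ electrons pass in a fixed order. Their joint state is arbitrary, except that each incoming electron has its energy in a window of width $W$. We write $P_j$ for the projector onto this window for electron $j$, and set $Q_j=1-P_j$ and $\mathbf P=\prod_jP_j$.

Because Eq. (1) is diagonal in time, the target sees only the distribution of arrival times [16]:
$$\rho\mapsto\langle U\rho U^\dagger\rangle,\qquad U=S(t_N)\cdots S(t_1).$$
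Brackets denote the average over that distribution. The error with respect to a desired gate $V\in SU(D)$ is the process infidelity
$$\varepsilon=1-\frac{\langle|{\rm tr}\,V^\dagger U|^2\rangle}{D^2}\le\frac{\langle\|U-V\|_2^2\rangle}{D},\tag{2}$$
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. Throughout, $c$ and $C$ are positive constants that may depend on the target, $V$, $M$ and $W$, but not on $\lambda$, $N$ or the beam.

**Theorem.** *Assume (P1) and (P2). Fix an integer $M\ge2$ and a gate $V$ that is not a multiple of the identity. For all sufficiently small $\lambda$:*

*(a) If $W>(M-1)\omega_+$, some beam achieves $\varepsilon\le C\lambda^{2-2/M}$. It has $N\le C/\lambda$ for even $M$ and $N\le C\lambda^{-1-1/M}$ for odd $M$. Some product beam achieves $\varepsilon\le C\lambda$.*

*(b) If $W\le M\omega_-$, every beam, with any number of electrons, has $\varepsilon\ge c\lambda^{2-2/M}$. Every separable beam has $\varepsilon\ge c\lambda$.*

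Thus, for $(M-1)\omega_+<W\le M\omega_-$, the optimal errors are
$$\boxed{\ \varepsilon_{\rm separable}=\Theta(\lambda),\qquad \varepsilon_{\rm all}=\Theta\big(\lambda^{2-2/M}\big).\ }\tag{3}$$
For a two-level QE, these intervals cover every $W>\omega$, with $M=\lceil W/\omega\rceil$.

## IV. Independent modulated electrons

We first show that independent electrons perform any gate. Choose a transition with $\nu=E_a-E_b>0$ and the two-tooth comb
$$\chi(t)=f(t)\,\frac{1+\gamma e^{i(\theta-\nu t)}}{\sqrt{1+\gamma^2}},\qquad 0<\gamma\le1.\tag{4}$$
The normalized envelope $f$ may be centered at any time. Its energy support has width smaller than $\omega_-$, than $W-(M-1)\omega_+$, and than every difference between transition frequencies.

Then $\langle e^{i\nu t}\rangle=\gamma e^{i\theta}/(1+\gamma^2)$, while this average vanishes at every other transition frequency. Absorbing the phase of $A_{ab}$ into $\theta$,
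$$\langle S(t)\rangle=1-\frac{i\lambda\gamma|A_{ab}|}{1+\gamma^2}\left(e^{i\theta}|a\rangle\langle b|+{\rm h.c.}\right)+O(\lambda^2).$$
A block of $\lceil\alpha(1+\gamma^2)/(\lambda\gamma|A_{ab}|)\rceil$ such electrons approximates the rotation
$$R_{ab}(\alpha,\theta)=\exp\left[-i\alpha\left(e^{i\theta}|a\rangle\langle b|+{\rm h.c.}\right)\right].$$

Let $B$ be the random unitary applied by the block. Changing one arrival time changes $B$ by at most $C\lambda$. Multiplying the averages above, and applying the bounded-differences inequality [17] to each entry of $B$, gives
$$\|\langle B\rangle-R_{ab}\|\le C\lambda/\gamma,\qquad \Pr\left(\|B-\langle B\rangle\|>s\right)\le Ce^{-cs^2\gamma/\lambda}.\tag{5}$$
By connectivity, the generators of these rotations generate $\mathfrak{su}(D)$, so every $V$ is a finite product of them. Taking $\gamma=1$ in Eq. (5) gives $\varepsilon\le C\lambda$.

Next, we show that no separable beam does better. As $\varepsilon$ is linear in the beam state, it suffices to consider product states.

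For $W\le M\omega_-$, the window splits into chains of at most $M$ energies spaced by $\nu$. Diagonalizing the Hermitian part of the shift on a chain gives the classical bound $|\langle e^{i\nu t}\rangle|\le\cos[\pi/(M+1)]$ [18]. The matrix $S(t)\otimes\overline{S(t)}$ has an entry of modulus at least $c\lambda$ that oscillates as $e^{i\nu t}$. Its average $\Lambda_j$ over electron $j$ therefore obeys $\|\Lambda_j\|_2^2\le D^2-c\lambda^2$. The arithmetic-geometric mean inequality yields $|\det\Lambda_j|\le e^{-c\lambda^2}$.

The singular values $s_i\le1$ of $\Lambda_N\cdots\Lambda_1$ satisfy $\sum_is_i\ge D^2(1-\varepsilon)$. Hence
$$1-D^2\varepsilon\le\prod_is_i\le e^{-cN\lambda^2}.$$
Since $\|U-1\|\le CN\lambda$ and $|{\rm tr}\,V|<D$, a small error requires $N\ge c/\lambda$. It follows that $\varepsilon\ge c\lambda$.

## V. Entangled modulated electrons

The error above comes from independent fluctuations of the arrival times. We suppress their net effect by correlating the electrons before they reach the target. Starting from suitably delayed combs $\chi_j$, we take
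$$\psi\propto\mathbf P\,\Phi,\qquad \Phi=\Gamma\!\left(\frac{\|U(t_1,\dots,t_N)-V\|_2^2}{\delta^2}\right)\prod_j\chi_j(t_j).\tag{6}$$
Here $0\le\Gamma\le1$ is smooth, equal to 1 on $[0,1]$ and zero on $[4,\infty)$. The first factor selects arrival times whose accumulated unitary is close to $V$, in the spirit of squeezing by a nondemolition measurement [19]. The projector then restores the energy constraint exactly.

A simple count explains the exponent. The filter modulates each electron with depth $\beta=\lambda/\delta$. An electron near the center of its window needs about $M/2$ steps to leave it, which happens with probability of order $\beta^M$. With $1/\lambda$ electrons, the projection is harmless when $\beta^M\lesssim\lambda$, that is, when $\delta^2\gtrsim\lambda^{2-2/M}$. Sections S1 and S2 prove this, including the weaker modulation needed for odd $M$. They also show that the filtering succeeds with probability at least $c\delta^{D^2-1}$.

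The lower bound rests on a thought experiment. A beam that performs $V$ with error $\varepsilon$ would also perform it on about $\varepsilon^{-1/2}$ copies of the target while remaining almost undisturbed. Too many copies, however, necessarily scatter some electron out of its window. The reuse of a controller is an idea from Ref. [14], and the role of its distance from a spectral edge appears in Ref. [20]. Sections S3 and S4 derive the scattering estimate needed for arbitrary entangled beams.

As an example, take the parameters of Ref. [7], $\omega=2$ eV and $g=80$ meV, with two manifolds. Then $\omega_-\simeq1.81$ eV and $\omega_+\simeq2.19$ eV, and the theorem gives:

| Energy spread $W$ | Best separable beam | Best beam |
|---|---|---|
| 2.2–3.6 eV | $\Theta(\lambda)$ | $\Theta(\lambda)$ |
| 4.4–5.4 eV | $\Theta(\lambda)$ | $\Theta(\lambda^{4/3})$ |
| 6.6–7.2 eV | $\Theta(\lambda)$ | $\Theta(\lambda^{3/2})$ |

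Outside the matching intervals, parts (a) and (b) apply with different values of $M$. For the 208 eV spanned by the 101-tooth comb of Ref. [7], the optimal exponent lies between $2-2/95$ and $2-2/116$.

## VI. Conclusions

We have determined the optimal scaling of the error with which weakly coupled electrons perform a unitary on a finite polariton ladder. Modulating electrons individually gives order $\lambda$ at any fixed energy spread. Entangling them gives order $\lambda^{2-2/M}$, so each additional sideband improves the exponent. For even $M$, the number of electrons keeps its order $1/\lambda$.

These results concern gates on all retained levels of a lossless target, in the dilute and nonrecoil limits. Leakage above the last manifold is not modeled, and the lower bounds need not apply to preparing one state from a known input. The constants are not optimized, and we have not designed a source for the beam in Eq. (6). Finally, the target must stay coherent during the whole train, which requires lifetimes far longer than the plasmonic ones of Ref. [7].

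---

# Supplementary Material

In Sections S1–S3, $K$ is a large constant. The constants $c$ and $C$ do not depend on it. We first fix $K$ and then take $\lambda$ small.

## S1. Centering the beam on the desired gate

Assume $W>(M-1)\omega_+$ and set
$$k=\lfloor M/2\rfloor,\quad \delta=K\lambda^{1-1/M},\quad \beta=\frac\lambda\delta,\quad \gamma=\begin{cases}1,&M\text{ even},\\ \lambda^{1/M},&M\text{ odd}.\end{cases}$$

For even $M$, center the pair of teeth of Eq. (4) in the window. Both teeth are then farther than $(k-1)\omega_+$ from its ends. For odd $M$, center the main tooth. It is then farther than $k\omega_+$ from the ends, and the weak tooth is farther than $(k-1)\omega_+$.

Write $p(r)=\Pr(\|U-V\|_2\le r)$ and $d=D^2-1$. We construct a product of $N\le C/(\lambda\gamma)$ such combs for which
$$p(\delta)\ge c\,p(3\delta)+c\,\delta^d.\tag{S1}$$

Fix one transition and let $Z=|a\rangle\langle a|-|b\rangle\langle b|$. Direct multiplication gives
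$$R_{ab}(\pi/2,u)\,R_{ab}(\pi/2,\pi)=e^{iuZ}.$$
The unitary conjugates of $Z$ span the traceless Hermitian matrices, so we can choose $G_1,\dots,G_d\in SU(D)$ such that the $G_iZG_i^\dagger$ form a basis. The map
$$\mathcal V(u)=V\prod_{i=1}^dG_i\,R_{ab}(\pi/2,u_i)\,R_{ab}(\pi/2,\pi)\,G_i^\dagger$$
is then a local diffeomorphism from $\mathbb R^d$ to $SU(D)$ near $u=0$, with $\mathcal V(0)=V$.

Decompose $\mathcal V(0)$ into a fixed number of rotations and implement each by a block. Introduce $u_i$ by delaying the whole block for the corresponding $R_{ab}(\pi/2,0)$ by $u_i/\nu$. This preserves the energy distributions and conjugates the block unitary by $e^{iH_0u_i/\nu}$.

The resulting unitary $U_u$ is a fixed smooth function of $u$ and of the undelayed block unitaries. It equals $\mathcal V(u)$ when the blocks are ideal. By Eq. (5), all blocks lie within a small fixed distance of their ideal values, except with probability $Ce^{-c\gamma/\lambda}\le\delta^d$.

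Outside this exceptional event, the inverse function theorem makes $u\mapsto U_u$ uniformly bi-Lipschitz on a fixed ball, with an image containing a fixed neighborhood of $V$. For small $r$, the set $\{u:\|U_u-V\|_2\le r\}$ thus has volume between $cr^d$ and $Cr^d$. Averaging over arrival times gives
$$\int p_u(\delta)\,du\ge c\delta^d,\qquad\int p_u(3\delta)\,du\le C\delta^d.$$
For a small enough constant $c_1$, the integral of $p_u(\delta)-c_1p_u(3\delta)$ is at least $c\delta^d$. Some $u$ therefore satisfies Eq. (S1).

## S2. Error of the filtered beam

Use these combs in Eq. (6), and define
$$\mathcal L=\|U-V\|_2^2/\delta^2,\qquad\mu=\gamma\beta^k\sqrt{p(3\delta)}.$$
In both parities, $\gamma\beta^{2k}=\lambda K^{-2k}$. Consequently,
$$\|\Phi\|^2\ge p(\delta),\qquad\langle\Phi|\mathcal L|\Phi\rangle\le4p(3\delta),\qquad N\mu^2\le CK^{-2k}p(3\delta).\tag{S2}$$

**Energy tails.** Fix electron $j$. Let $\Theta_r$ project onto its energies that are outside the window or within $r\omega_+$ of an end, so that $\Theta_0=Q_j$.

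Expand $\Gamma(\mathcal L)$ in the coupling of this electron alone, keeping the terms of degree below $l$, where $0\le l\le k+1$. By (P1), these terms shift its energy by at most $(l-1)\omega_+$. The $l$-th derivative is bounded by $C\delta^{-l}$, so the remainder is at most $C\beta^l$.

The remainder vanishes unless the product $U$ with electron $j$ omitted lies within $2\delta+C\lambda$ of $V$. That event does not involve $t_j$. It implies $\|U-V\|_2\le3\delta$, so its probability is at most $p(3\delta)$.

For a tooth farther than $(k-1)\omega_+$ from the ends, choose $l=\max(k-r,0)$. The projector $\Theta_r$ removes the polynomial part and leaves norm at most $C\beta^{k-r}\sqrt{p(3\delta)}$ per unit tooth amplitude. For the main tooth at odd $M$, the same argument gives one more power of $\beta$, and $\beta\le\gamma$. Hence
$$\|\Theta_r\Phi\|\le C\mu\beta^{-r}\qquad(r\ge0).\tag{S3}$$
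Each matrix element of $S_r(t_j)$ can move only the $\Theta_r$ component out of the window. Summing the series in (P1),
$$\|Q_j\,(S(t_j)-1)_{ab}\,P_j\Phi\|\le C\mu\sum_{r\ge1}\frac{(C\lambda/\beta)^r}{r!}\le C\mu\delta.\tag{S4}$$
The same bound holds for the complex-conjugate elements. Both estimates survive projections on other electrons, which commute with these operators.

**One projection at a time.** Let $\Phi'=P_{j-1}\cdots P_1\Phi$, $\Phi_Q=Q_j\Phi'$ and $\Phi_P=P_j\Phi'$. Write
$$\frac{U-V}{\delta}=X+\frac{U_>(S(t_j)-1)U_<}{\delta},$$
where $U_>$ and $U_<$ are the products over later and earlier electrons. The matrices $X$, $U_>$ and $U_<$ do not depend on $t_j$.

The squared Hilbert-Schmidt norm of each term is independent of $t_j$. Only their cross term therefore contributes to $\langle\Phi_Q|\mathcal L|\Phi_P\rangle$. Equation (S4) and the Cauchy-Schwarz inequality give
$$|\langle\Phi_Q|\mathcal L|\Phi_P\rangle|\le C\mu\,\big\|\,\|X\|_2\,\Phi_Q\big\|\le C\mu\|\mathcal L^{1/2}\Phi_Q\|+C\mu^2.$$
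In the last step we used $\|X\|_2\le\mathcal L^{1/2}+C\beta$ and $\|\Phi_Q\|\le C\mu$. It follows that
$$\langle\Phi_P|\mathcal L|\Phi_P\rangle-\langle\Phi'|\mathcal L|\Phi'\rangle=-\|\mathcal L^{1/2}\Phi_Q\|^2-2\,{\rm Re}\langle\Phi_Q|\mathcal L|\Phi_P\rangle\le C\mu^2.$$
The same projection removes squared norm at most $C\mu^2$.

Summing over $j$ and using Eqs. (S1) and (S2), we find for large $K$
$$\|\mathbf P\Phi\|^2\ge\tfrac12p(\delta),\qquad\langle\mathbf P\Phi|\mathcal L|\mathbf P\Phi\rangle\le Cp(\delta).$$
Equation (2) now gives $\varepsilon\le C\delta^2$. This completes part (a). ∎

## S3. Lower bound for arbitrary beams

Assume $W\le M\omega_-$ and let $\kappa=\lceil M/2\rceil$. By linearity, we may take a pure beam $\psi$. Let $n$ be the smallest multiple of $D$ with $n\ge K\lambda^{-1+1/M}$, and now set $\beta=n\lambda$. Then $\beta\to0$ as $\lambda\to0$, and
$$\beta^M\ge K^M\lambda,\qquad\sqrt n\,\lambda\le K^{-M/2}\beta^\kappa.\tag{S5}$$
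We suppose that $n\sqrt\varepsilon<c_0$, for a small constant $c_0$, and derive a contradiction. This proves $\varepsilon\ge c\lambda^{2-2/M}$.

**Auxiliary systems.** Introduce a register of $D$ copies of the target, each in a state $\varphi_0$ with
$$v=1-|\langle\varphi_0|V|\varphi_0\rangle|^2>0.$$
Introduce also $J$ probes, with $J$ the constant of Lemma 2 in Section S4. Each probe consists of $n$ copies in the maximally mixed state $\tau$ of their symmetric subspace, purified by an inert reference.

Let $S_j^{(0)}=S(t_j)^{\otimes D}$ act on the register and $S_j^{(r)}=S(t_j)^{\otimes n}$ on probe $r$. Starting from the product $\Psi_0$ of $\psi$ and these systems, define
$$\Psi_j=P_jS_j^{(J)}\cdots P_jS_j^{(1)}S_j^{(0)}\Psi_{j-1},\qquad\ell_j=\|\Psi_{j-1}\|^2-\|\Psi_j\|^2.$$
Operations that involve different electrons and different probes commute. We can therefore reorder them so that the whole beam crosses one probe at a time:
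$$\Psi_N=\mathbf PU^{(J)}\cdots\mathbf PU^{(1)}U^{(0)}\Psi_0.$$
The same reordering holds for each $\Psi_j$. It has two consequences.

First, the unnormalized state of the probes in $\Psi_j$ is at most $\tau^{\otimes J}$. Indeed, each probe enters uncorrelated and in the state $\tau$. A unitary controlled by arrival times leaves it in $\tau$ and uncorrelated with the earlier probes once the electrons are traced out. A projection on the electrons can only decrease this reduced state.

Second, the beam is nearly undisturbed. For $x=V^\dagger U$,
$$\min_\theta\|x-e^{i\theta}\|_2^2\le2D\left(1-|{\rm tr}\,x|^2/D^2\right).$$
As $\det x=1$, we may restrict $e^{i\theta}$ to $D$-th roots of unity at the cost of a constant. Since $D$ divides $n$, this gives $\langle\|U^{\otimes n}-V^{\otimes n}\|^2\rangle\le Cn^2\varepsilon$, and likewise for the register. Telescoping shows that $\Psi_N$ lies within $Cn\sqrt\varepsilon$ of the state in which $\psi$ is unchanged and every copy has undergone $V$.

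Let $O$ project the first register copy onto $\varphi_0$. For small $c_0$, we conclude that
$$\sum_j\ell_j\le v/4,\qquad\langle\Psi_N|O|\Psi_N\rangle\le1-v/2.\tag{S6}$$

**Probability that one electron leaves its window.** Fix $j$ and write $t=t_j$. Apply the isometry of Lemma 1 to every probe in $\Psi_{j-1}$. This gives vectors $\xi_\varphi$ on the remaining systems, indexed by $\varphi=(\varphi_1,\dots,\varphi_J)$, with
$$P_j\xi_\varphi=\xi_\varphi,\qquad\|\xi_\varphi\|\le1,\qquad\int\|\xi_\varphi\|^2d\varphi\ge\tfrac34.$$
The pointwise bound follows from domination by $\tau^{\otimes J}$.

The pieces discarded at the $J$ projections have squared norms summing to $\ell_j$. Hence, for every $r\le J$,
$$\|Q_jS_j^{(r)}\cdots S_j^{(0)}\Psi_{j-1}\|\le\sqrt{J\ell_j}.$$
Now $S_j^{(0)}=1+O(\lambda)$ and $i\log S(t)=\lambda A(t)+O(\lambda^2)$. By Lemma 1, probe $r$ acts as the phase $e^{-i\beta\langle\varphi_r|A(t)|\varphi_r\rangle}$, up to an error $C\sqrt n\lambda$. Define
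$$Y_r=\sum_{i\le r}\left(|\varphi_i\rangle\langle\varphi_i|-1/D\right),\qquad\zeta(\varphi)=\max_r\left\|Q_je^{-i\beta\,{\rm tr}[Y_rA(t)]}\xi_\varphi\right\|.$$
Since $A$ is traceless, we obtain
$$\|\zeta\|_{L^2}\le C\left(\sqrt{\ell_j}+\sqrt n\lambda\right).\tag{S7}$$

Consider the Taylor polynomial of degree $\kappa$ of the map $Y\mapsto Q_je^{-i\beta\,{\rm tr}[YA(t)]}\xi_\varphi$. At each $Y_r$, its norm is at most $\zeta+C\beta^{\kappa+1}$. By Lemma 2, every coefficient is at most $\mathcal K(\varphi)(\zeta+C\beta^{\kappa+1})$.

Restrict the polynomial to $Y=z|b\rangle\langle a|+\bar z|a\rangle\langle b|$, for a fixed allowed transition of frequency $\nu$. The coefficients of $z^l$ and $\bar z^l$ give
$$\beta^l\|Q_je^{\pm il\nu t}\xi_\varphi\|\le C\mathcal K(\varphi)\left(\zeta+\beta^{\kappa+1}\right),\qquad1\le l\le\kappa.$$
Let $\Pi_l$ project onto energies inside the window and within $l\omega_-$ of an end. One of the two shifts moves each such energy outside, so $\beta^l\|\Pi_l\xi_\varphi\|$ obeys the same bound.

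Multiply by $\|\xi_\varphi\|\le1$ and integrate. The Cauchy-Schwarz inequality, $\mathcal K\in L^2$, and Eqs. (S5) and (S7) give
$$\beta^l\int\|\Pi_l\xi_\varphi\|\,\|\xi_\varphi\|\,d\varphi\le C\left(\sqrt{\ell_j}+K^{-M/2}\beta^\kappa+\beta^{\kappa+1}\right).\tag{S8}$$
Since $2\kappa\omega_-\ge W$, we have $\Pi_\kappa=P_j$. Taking $l=\kappa$, with $K$ large and $\lambda$ small, yields $\sqrt{\ell_j}\ge c\beta^\kappa$.

For even $M$, set $y_j=1$. For odd $M$, set
$$y_j=\int\|\Pi_{\kappa-1}\xi_\varphi\|\,\|\xi_\varphi\|\,d\varphi.$$
In the odd case, Eq. (S8) with $l=\kappa-1$ gives $\sqrt{\ell_j}\ge c\beta^{\kappa-1}y_j$. Multiplying by the previous bound gives $\ell_j\ge c\beta^My_j$. As $\lambda\le\beta$, in both parities
$$\ell_j\ge c\beta^M(y_j+\lambda).\tag{S9}$$

**Progress of the gate.** The operator $S_j^{(0)}$ changes the expectation value of $O$ by
$$i\lambda\int\langle\xi_\varphi|[A(t),O]|\xi_\varphi\rangle\,d\varphi+O(\lambda^2),$$
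where $A(t)$ acts on the first register copy. This change has magnitude at most $C\lambda(y_j+\lambda)$.

The bound is immediate for even $M$. For odd $M$, the range of $P_j-\Pi_{\kappa-1}$ is an energy interval of width at most $W-(M-1)\omega_-\le\omega_-$. Every term of $[A(t),O]$ shifts the energy by at least $\omega_-$, so it has no matrix element within that interval. The integrand is therefore at most $C\|\Pi_{\kappa-1}\xi_\varphi\|\,\|\xi_\varphi\|$.

The probe unitaries leave the expectation value of $O$ unchanged, and the projections on electron $j$ lower it by at most $\ell_j$. Its initial value is 1, so Eq. (S6) requires
$$\sum_j(y_j+\lambda)\ge c/\lambda.$$
Together with Eqs. (S5) and (S9), this gives
$$\sum_j\ell_j\ge c\beta^M/\lambda\ge cK^M.$$
For large $K$ this contradicts Eq. (S6), which completes part (b). ∎

## S4. Two auxiliary estimates

All unit vectors below are distributed uniformly on the sphere of $\mathbb C^D$.

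**Lemma 1.** *Let $d_n$ be the dimension of the symmetric subspace of $n$ copies. On that subspace, $(\mathcal W\Psi)(\varphi)=\sqrt{d_n}\langle\varphi^{\otimes n}|\Psi\rangle$ defines an isometry into $L^2(d\varphi)$. For Hermitian $H$,*
$$\left\|\mathcal W(e^{-iH})^{\otimes n}-e^{-in\langle\varphi|H|\varphi\rangle}\mathcal W\right\|\le\sqrt{nD}\,\|H\|.$$

*Proof.* The isometry property follows from Schur's lemma. Let $\hat H$ be the sum of $H$ over the copies. The vector $(\hat H-n\langle\varphi|H|\varphi\rangle)\varphi^{\otimes n}$ has squared norm at most $n\|H\|^2$. It lies in the $(D-1)$-dimensional space of symmetric states with exactly $n-1$ copies in $\varphi$.

If $F_\varphi$ projects onto that space, Schur's lemma gives $d_n\int F_\varphi\,d\varphi=(D-1)\mathbb 1$. Thus
$$\|\mathcal W\hat H-n\langle\varphi|H|\varphi\rangle\mathcal W\|\le\sqrt{nD}\,\|H\|,$$
and Duhamel's formula gives the claim. ∎

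**Lemma 2.** *For each $\kappa$ there are an integer $J$ and a square-integrable function $\mathcal K(\varphi_1,\dots,\varphi_J)$ with the following property. Let $q$ be a polynomial of degree at most $\kappa$ on the traceless Hermitian matrices, with coefficients in a Hilbert space. Then each coefficient has norm at most $\mathcal K\max_{r\le J}\|q(Y_r)\|$, with $Y_r$ as in Section S3.*

*Proof.* Let $L$ be the number of monomials. Divide the vectors $\varphi_i$ into $m$ batches of length $LD$. In each batch, select every $D$-th point $Y_r$, and let $\Delta$ be the determinant of the monomials evaluated at these $L$ points.

A common translation of the points acts unipotently on the monomials and leaves $\Delta$ unchanged. Each determinant thus depends only on the vectors of its own batch, and the determinants are independent.

Moreover, $\Delta$ is not identically zero. Any positive matrix $T$ of trace $D$ equals $\sum_{i=1}^D|\varphi_i\rangle\langle\varphi_i|$ with unit vectors $\varphi_i=T^{1/2}e_i$, where $\{e_i\}$ is the Fourier transform of an eigenbasis of $T$. The increments between selected points can therefore be arbitrary small traceless Hermitian matrices. Every open set contains $L$ points with $\Delta\ne0$.

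A nonzero real-analytic function on a compact connected manifold satisfies $\Pr(|\Delta|<s)\le Cs^\alpha$ for some $\alpha>0$. Indeed, by Weierstrass preparation it is locally comparable to a monic polynomial in one coordinate, for which this bound is elementary. By independence,
$$\Pr\left(\max|\Delta|<s\right)\le C^ms^{\alpha m},$$
where the maximum runs over batches.

Choose $m$ with $\alpha m>2$, so that $1/\max|\Delta|$ is square integrable. All the points are bounded, and Cramer's rule on the best batch gives the claim with $\mathcal K=C/\max|\Delta|$ and $J=mLD$. ∎

## References

[1] R. Chikkaraddy *et al.*, Nature **535**, 127 (2016).

[2] B. Barwick, D. J. Flannigan and A. H. Zewail, Nature **462**, 902 (2009).

[3] A. Gover and A. Yariv, Phys. Rev. Lett. **124**, 064801 (2020).

[4] Z. Zhao, X.-Q. Sun and S. Fan, Phys. Rev. Lett. **126**, 233402 (2021).

[5] A. Karnieli *et al.*, Sci. Adv. **9**, eadd2349 (2023).

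[6] A. Karnieli *et al.*, *Universal and ultrafast quantum computation based on free-electron-polariton blockade*, arXiv:2303.13275.

[7] J. Abad-Arredondo and A. I. Fernández-Domínguez, *Electron-assisted manipulation of polaritonic light-matter states*, arXiv:2312.06503.

[8] J. Abad-Arredondo and A. I. Fernández-Domínguez, *Quantum state preparation and readout with modulated electrons*, arXiv:2407.17885.

[9] D. Wu, J. Li, Y. Jiang and Y. Liu, *Coherent control of three-level system using shaped free electrons*, arXiv:2607.02906.

[10] T. Shen, Z. Zhao and M. Xiao, *Universal free-electron-sideband control*, arXiv:2611.04432.

[11] V. Di Giulio, R. Haindl and C. Ropers, *Tunable quantum light by modulated free electrons*, arXiv:2501.16771.

[12] Z. Zou, F.-X. Sun, Y. Liu and Q. He, *Heisenberg-scaling quantum metrology of electron-photon coupling via multi-electron PINEM*, arXiv:2610.34919.

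[13] M. Ozawa, Phys. Rev. Lett. **89**, 057902 (2002).

[14] G. Chiribella, Y. Yang and R. Renner, Phys. Rev. X **11**, 021014 (2021).

[15] R. Castellano *et al.*, *Exact requirements for battery-assisted qubit gates*, arXiv:2506.11855.

[16] F. J. García de Abajo and V. Di Giulio, ACS Photonics **8**, 945 (2021).

[17] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[18] R. P. Boas and M. Kac, Duke Math. J. **12**, 189 (1945).

[19] A. Kuzmich, N. P. Bigelow and L. Mandel, Europhys. Lett. **42**, 481 (1998).

[20] J. Åberg, Phys. Rev. Lett. **113**, 150402 (2014).
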